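# Predicting Alignment with Any Number of Higgs Doublets

Claude

*Autonomous unpublished manuscript*

## Abstract

We find all quartic potentials of $n$ Higgs doublets that give tree-level alignment without decoupling for arbitrary complex mass terms. A Higgs family or generalised CP symmetry enforces this alignment if and only if it acts irreducibly on the symmetric products of two doublets. The continuous solutions form two series, $SU(n)$ and $USp(n)$, which both start with the $SU(2)_R$ of the $\mathcal N=2$ Higgs sector. The second series is missing from the existing classification. It gives alignment without an inert parity for $n\ge4$, and allows explicit CP violation for $n\geq6$. Finite groups give no further potential for $n\le8$, but they do for $n=9$ and for $n=16,64,\dots$. We also show that scalar and gauge loops leave only a finite misalignment, which we bound at one loop.

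## 1 Introduction

The measured couplings of the 125 GeV boson agree with those of the Standard Model Higgs. If further doublets exist, this boson must therefore lie close to the direction of the vacuum expectation value (v.e.v.) in field space. When the extra states are light, such an *alignment without decoupling* [1,2] requires relations among the quartic couplings, and one would like a symmetry to predict them.

For two doublets, suitable symmetries were identified in [3]. Alignment also occurs in the model of [4], whose gauge and Higgs sectors have $\mathcal N=2$ supersymmetry, and its radiative corrections were computed in [5]. Benakli, Chen and Lafforgue-Marmet [6] traced it to an $SU(2)_R$ symmetry of the quartic potential, which the mass terms are free to break.

The most general result we know of is due to Pilaftsis [7] (see also [8]). For $n$ non-inert doublets, it gives $Sp(2n)$, $SU(n)$ and $SO(n)\times CP$ as the complete list of continuous alignment symmetries. The first is a custodial symmetry of a special $SU(n)$-invariant potential, and the last requires real mass terms. For arbitrary masses this leaves the two-parameter $SU(n)$ potential. There, all doublets but one are inert and the potential conserves CP. CP violation close to the two-doublet limits was studied in [9].

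The argument of [7] asks the symmetry to diagonalise the mass matrix. This is more than alignment needs, and the list turns out to be incomplete. We derive the necessary and sufficient condition in Section 2. We solve it for continuous symmetries and all $n$ in Section 3. In Section 4 we solve it for finite symmetries and $n\le8$, and construct new solutions from $n=9$ on. Section 5 treats loops, and shows in which sense a symmetry is necessary. We do not classify the finite solutions for $n\geq9$, nor models that restrict the mass terms.

The group theory has precedents. Connected groups with an irreducible symmetric square are known from Dynkin's work [10], and the same property appears in the theory of quantum designs [11,12]. Our reduction for finite groups follows a standard strategy (see [13]). The orbits used in Section 4 are known in finite geometry as $m$-ovoids (see [14]).

## 2 Higgs Alignment from an Irreducible Symmetry

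We first obtain the condition on the couplings, and then translate it into a condition on a symmetry group. CP conservation is not assumed.

The general potential of $n\geq2$ doublets is
$$V=Y_{ab}\,\Phi_a^\dagger\Phi_b+V_4,\qquad V_4=\tfrac12Z_{ab,cd}\,(\Phi_a^\dagger\Phi_c)(\Phi_b^\dagger\Phi_d).\tag{2.1}$$
Here $Y$ is Hermitian, and $Z$ is a Hermitian operator on $\mathbb C^n\otimes\mathbb C^n$ that commutes with the exchange $\Pi$ of the two factors. It splits into a block $Z_+$ on the symmetric tensors $\mathrm{Sym}^2$ and a block $Z_-$ on the antisymmetric tensors $\Lambda^2$. On a neutral configuration $\Phi_a=(0,z_a)^T$,
$$V_4=\tfrac12F(z),\qquad F(z)=\langle z\otimes z|Z_+|z\otimes z\rangle .\tag{2.2}$$
Comparing coefficients shows that each real polynomial of degree two in $z$ and two in $\bar z$ comes from exactly one $Z_+$. We assume $F>0$ in some direction, as a massive Higgs boson requires.

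Take a vacuum $z=vu/\sqrt2$ with $|u|=1$, and go to a Higgs basis $H_1,\dots,H_n$, in which $u=e_1$ (e.g. [15]). The terms linear in $H_j$, $j\ge2$, are
$$\big(Y_{1j}+Z_{6,j}\,H_1^\dagger H_1\big)H_1^\dagger H_j+\text{h.c.},\qquad Z_{6,j}\equiv Z_{11,1j}=\tfrac12\,\partial_\epsilon F(u+\epsilon e_j)\big|_{\epsilon=0}.\tag{2.3}$$
The stationarity conditions are
$$Y_{11}=-\tfrac12F(u)v^2,\qquad Y_{1j}=-\tfrac12Z_{6,j}v^2 .\tag{2.4}$$
The radial field $h$ then mixes with $H_j^0=(h_j+ia_j)/\sqrt2$ through the term $v^2h\,\mathrm{Re}[Z_{6,j}(h_j+ia_j)]$. So $h$ is a mass eigenstate exactly when all $Z_{6,j}$ vanish, that is, when $u$ is a critical point of $F$ on the unit sphere.

We call $V_4$ *aligned* if this holds for every $Y$, at every neutral local minimum with $v\neq0$. A constant $F$ on the sphere is clearly sufficient.

It is also necessary. Given $u$ with $F(u)>0$, impose (2.4) and set $Y_{jk}=M^2\delta_{jk}$ for $j,k\geq2$. For large $M$ all physical squared masses are positive, so $u$ is a minimum. The gradient of $F$ must then vanish on an open subset of the sphere. By analyticity $F=\lambda|z|^4$, or
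$$Z_+=\lambda\,\mathbb 1 .\tag{2.5}$$

The operator $K=Z-\lambda$ then acts only on $\Lambda^2$. With $\Phi_a\cdot\Phi_b=\Phi_a^T i\sigma_2\Phi_b$, we have
$$(\Phi_a^\dagger\Phi_c)(\Phi_b^\dagger\Phi_d)-(\Phi_a^\dagger\Phi_d)(\Phi_b^\dagger\Phi_c)=(\Phi_a\cdot\Phi_b)^*(\Phi_c\cdot\Phi_d).$$
Thus *the aligned potentials are exactly*
$$V_4=\frac\lambda2\Big(\sum_a\Phi_a^\dagger\Phi_a\Big)^2+\sum_{a<b,\;c<d}K_{ab,cd}\,(\Phi_a\cdot\Phi_b)^*(\Phi_c\cdot\Phi_d),\tag{2.6}$$
*with $K$ an arbitrary Hermitian operator on $\Lambda^2$.*

They have $1+n^2(n-1)^2/4$ couplings. For $n=2$ these are the two $SU(2)_R$ singlets of [6], so the sufficient condition found there is also necessary once complex masses are allowed. For $n=3$ and $n=4$ there are 10 and 37 couplings.

For later use we record the spectrum. The charged mass matrix in a neutral background is
$$M_\pm^2(z)=Y+\lambda|z|^2+K(z),\qquad K(z)_{bd}\equiv K_{ab,cd}\,\bar z_az_c .\tag{2.7}$$
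At a minimum, $u$ is an eigenvector for the lowest eigenvalue $y_1=-\lambda v^2/2$ of $Y$. The masses are
$$m_h^2=\lambda v^2,\qquad M_0^2=Y-y_1,\qquad M_\pm^2=M_0^2+\tfrac12v^2K(u),\tag{2.8}$$
where the matrices act on the neutral and charged fields orthogonal to $u$. If $\lambda>0$ and $K\ge0$, this minimum is global: with $\rho=\sum_a\Phi_a^\dagger\Phi_a$, it saturates the bound $V\ge y_1\rho+\lambda\rho^2/2$.

We now turn to symmetries. Let $\Gamma$ be the group of unitary and antiunitary maps of $\mathbb C^n$. These are the Higgs family and generalised CP transformations. We leave out custodial transformations, which the hypercharge coupling breaks. Let $G\subset\Gamma$ be a closed subgroup containing the hypercharge phases $U(1)$. We call $G$ *aligning* if every $G$-invariant quartic potential satisfies (2.5).

The eigenspaces of an invariant $Z_+$ are $G$-invariant. Conversely, the projector on a proper invariant subspace of $\mathrm{Sym}^2$ is an invariant $Z_+$ that violates (2.5). Thus *$G$ is aligning if and only if it leaves no proper non-zero complex subspace of $\mathrm{Sym}^2$ invariant.*

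For one $\mathcal N=2$ hypermultiplet, $\mathrm{Sym}^2$ is the triplet of $SU(2)_R$, and we recover [6]. For $k\ge2$ hypermultiplets it contains both triplets and singlets, so even $SU(2)_R\times U(k)$ is not aligning.

## 3 Models with $USp(n)$ Symmetry

Suppose that an aligning group $G$ contains continuous transformations other than hypercharge. Let $G_c$ be the identity component of $G\cap SU(n)$, with Hermitian generators normalised as $\mathrm{tr}\,T_\alpha T_\beta=\delta_{\alpha\beta}$. Conjugation by $G$ rotates the $T_\alpha$ orthogonally, so the $D$-term $\sum_\alpha(\Phi^\dagger T_\alpha\Phi)^2$ is invariant. It must then be aligned:
$$\mathrm{tr}\,\mu(z)^2=c>0\quad\text{for all }|z|=1,\qquad\mu(z)\equiv\sum_\alpha(z^\dagger T_\alpha z)\,T_\alpha .\tag{3.1}$$
This single condition determines $G_c$.

Fix a Cartan subalgebra and identify the weights with its elements. A unit vector $e$ of weight $w$ has $\mu(e)=w$. All weights therefore lie on a sphere of radius $\sqrt c$. There are at least two of them, because the generators are traceless.

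Each weight has multiplicity one. Suppose instead that $w$ is degenerate, and take a unit vector $e'$ of weight $w'\ne w$. At most one root generator $E$ shifts $w'$ to $w$, so we can choose $e$ of weight $w$ orthogonal to $Ee'$. Then $e^\dagger T_\alpha e'=0$ for all $\alpha$, and $\mu\big((e+e')/\sqrt2\big)=(w+w')/2$. This lies strictly inside the sphere, contradicting (3.1).

Now take any unit $z$, and rotate it with $G_c$ until $\mu(z)$ is in the Cartan subalgebra. Expanding in weight vectors gives
$$\mu(z)=\sum_w|z_w|^2\,w .\tag{3.2}$$
A convex combination of distinct points of a sphere lies on that sphere only if it has a single term. So $z$ is a weight vector, and $G_c$ has finitely many orbits on $\mathbb{CP}^{n-1}$. The orbits are closed and the space is connected, so there is only one. Hence $U(1)\cdot G_c$ is transitive on $S^{2n-1}$.

The compact connected linear groups transitive on a sphere $S^{d-1}$ are known [16]. They are $SO(d)$, $U(d/2)$, $SU(d/2)$, $USp(d/2)$, $USp(d/2)\cdot U(1)$, $USp(d/2)\cdot SU(2)$, $G_2$, $Spin(7)$ and $Spin(9)$. Ours has a central $U(1)$, so $G_c$ is $SU(n)$ or, for even $n$, $USp(n)$. The latter is the subgroup of $SU(n)$ preserving $\Omega=\mathbb 1_{n/2}\otimes i\sigma_2$. It should not be confused with the custodial $Sp(2n)$ of [7], which contains $SU(n)$.

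Both groups are irreducible on $\mathrm{Sym}^2$, which for $USp(n)$ is the adjoint representation. The space $\Lambda^2$ is irreducible under $SU(n)$. Under $USp(n)$, $n\geq4$, it splits into the singlet $\Omega$ and an irreducible complement.

Thus *a continuous symmetry enforces alignment if and only if, in some basis, it contains $SU(n)$ or $USp(n)$. The resulting potentials are*
$$V_4=\frac\lambda2\Big(\sum_a\Phi_a^\dagger\Phi_a\Big)^2+\lambda'\sum_{a<b}|\Phi_a\cdot\Phi_b|^2+\kappa\,\big|\Phi_1\cdot\Phi_2+\Phi_3\cdot\Phi_4+\dots+\Phi_{n-1}\cdot\Phi_n\big|^2,\tag{3.3}$$
*with $\kappa=0$ for $SU(n)$.*

The two series coincide at $n=2$. For even $n\ge4$ the coupling $\kappa$ is absent from [7,8], and it has three physical consequences.

First, the spectrum changes. With the antiunitary map $Jz=\Omega\bar z$,
$$K(z)=\lambda'\big(|z|^2-zz^\dagger\big)+\kappa\,(Jz)(Jz)^\dagger .\tag{3.4}$$
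By (2.8), the $SU(n)$ potential gives the same charged–neutral splitting of squared masses in every extra doublet. The $\kappa$ term adds a rank-one matrix, so that for generic $Y$ the charged and neutral mass eigenstates no longer form doublets.

Second, the extra doublets are not inert. By transitivity, the Higgs basis can be reached without changing (3.3). The potential then contains $\kappa(H_1\cdot H_2)^*(H_3\cdot H_4)+\text{h.c.}$ This term breaks the parity $H_j\to-H_j$, $j\geq2$, that accompanies alignment in [7].

Third, CP can be broken explicitly. For $\kappa\neq0$, an antiunitary symmetry $A$ of $V_4$ preserves $\Omega$ up to a phase, and so commutes with $J$ up to a phase. If $A$ also commutes with $Y$, it commutes with $\tilde Y=JYJ^{-1}$. The quantity
$$\mathcal I=\mathrm{tr}\,[Y,\tilde Y]^3,\tag{3.5}$$
an analogue of the quark-sector invariant of [17], is then real. But $[Y,\tilde Y]$ is anti-Hermitian, so $\mathcal I$ is imaginary. CP conservation therefore requires $\mathcal I=0$.

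For $n=6$, take $Y=(d+ia)\otimes\mathbb 1_2$, with $d$ a real diagonal and $a$ a real antisymmetric $3\times3$ matrix. Then $[Y,\tilde Y]=-2i[d,a]\otimes\mathbb 1_2$, and
$$\mathcal I=96\,i\,(d_1-d_2)(d_2-d_3)(d_3-d_1)\,a_{12}a_{23}a_{31}.\tag{3.6}$$
This example embeds in any larger even $n$, so $\mathcal I$ is a non-zero polynomial in $Y$. For even $n\ge6$, generic mass terms violate CP while tree-level alignment remains exact.

## 4 Models with a Finite Symmetry

It remains to consider aligning groups with $G/U(1)$ finite. Such a group gives a new model only if it allows a potential that is not of the form (3.3) in any basis. We first construct such groups, and then show that they need at least nine doublets.

Let $n=p^s$ with $p$ prime. Let $W=\mathbb F_p^{2s}$ carry a non-degenerate alternating form $\langle x,y\rangle$, and set $\zeta=e^{2\pi i/p}$. The generalised Pauli matrices $D_x$, $x\in W$, are unitary, form an orthogonal basis of the $n\times n$ matrices, and obey $D_xD_y=\zeta^{\langle x,y\rangle}D_yD_x\propto D_{x+y}$. Every $g\in Sp(W)$ is implemented by a unitary $U$ with $UD_xU^\dagger\propto D_{gx}$ [18]. For a subgroup $R\subset Sp(W)$, these unitaries form a group $G_R$ of order $n^2|R|$ modulo phases.

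The operator $D_x\otimes D_{x'}$ commutes with all $D_y\otimes D_y$ only if $x'=-x$. The $G_R$-invariant quartic couplings are therefore
$$Z_f=\sum_xf(x)\,D_x\otimes D_x^\dagger,\tag{4.1}$$
with $f$ real, even and $R$-invariant. The identity corresponds to $f=\delta$, the indicator of $x=0$, and $\Pi$ corresponds to $f=1/n$. Multiplying out,
$$\Pi Z_f=Z_{\hat f},\qquad\hat f(y)=\frac1n\sum_x\zeta^{\langle y,x\rangle}f(x).\tag{4.2}$$
The alignment condition $(1+\Pi)Z_f\propto1+\Pi$ becomes
$$f+\hat f\ \propto\ 1+n\delta .\tag{4.3}$$
It holds for $f=1$, for $f=\delta$, and whenever $\hat f=-f$.

**Nine doublets.** Take $W=\mathbb F_9^2$ with $\langle x,y\rangle=\mathrm{Tr}_{\mathbb F_9/\mathbb F_3}\big(\eta\det(x,y)\big)$, where $\eta\in\mathbb F_9^*$ is fixed below. Let $R=SL_2(5)\subset SL_2(9)$ be the preimage of an $A_5$ in $PSL_2(9)\simeq A_6$. It has order 120 and no element of order 8.

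The stabiliser in $SL_2(9)$ of a non-zero vector has order 9, so its stabiliser in $R$ has order 1 or 3. The 80 non-zero vectors therefore form two orbits of size 40. Let $\ell=\pm1$ on these two orbits, and $\ell(0)=0$. The invariant functions are spanned by $\delta$, $1$ and $\ell$.

The function $\hat\ell$ is invariant, vanishes at $0$ and sums to zero. It is thus a multiple of $\ell$, and $\Pi^2=1$ gives $\hat\ell=\pm\ell$.

Multiplication by a generator $\tau$ of $\mathbb F_9^*$ exchanges the two orbits. Otherwise some element of $R$ would have the eigenvalue $\tau$, of order 8. Replacing $\eta$ by $\tau\eta$ turns $\hat\ell(y)$ into $\hat\ell(\tau y)=-\hat\ell(y)$, so we can choose $\eta$ such that $\hat\ell=-\ell$.

With this choice $G_R$, of order $9720$ modulo phases, is aligning. Its invariant potentials are (2.6) with
$$K=\lambda'(1-\Pi)+\kappa\,Z_\ell .\tag{4.4}$$
The operator $Z_\ell$ is non-zero and traceless on $\Lambda^2$, so it breaks $SU(9)$. Since $n$ is odd, there is no $USp(n)$ alternative.

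**An infinite series.** Let $n=4^k$ with $k\ge2$, and $W=\mathbb F_{n^2}$. The function $q(x)=\mathrm{Tr}_{\mathbb F_n/\mathbb F_4}(x^{n+1})$ is a quadratic form over $\mathbb F_4=\{0,1,\omega,\omega^2\}$. Its polar form $b(x,y)=\mathrm{Tr}_{\mathbb F_{n^2}/\mathbb F_4}(xy^n)$ is non-degenerate. Set $\langle x,y\rangle=\mathrm{Tr}\,b(x,y)$, where $\mathrm{Tr}$ is the trace from $\mathbb F_4$ to $\mathbb F_2$. Let $R$ be generated by the orthogonal group of $q$ and by $x\mapsto x^2$.

By Witt's theorem, the orbits of the orthogonal group on $W\setminus\{0\}$ are the four level sets of $q$, all non-empty for $k\geq2$. Squaring exchanges the levels $\omega$ and $\omega^2$. With $\psi_a=(-1)^{\mathrm{Tr}(aq)}$, a basis of invariant functions is
$$\delta,\qquad1,\qquad\psi_1,\qquad\psi_\omega+\psi_{\omega^2}.\tag{4.5}$$
The map $x\mapsto x^{n+1}$ takes each value in $\mathbb F_n^*$ exactly $n+1$ times, so $\sum_x\psi_a(x)=1-(n+1)=-n$ for $a\neq0$. Completing the square, $aq(x)+b(x,y)=aq(x+y/a)+q(y)/a$, we find
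$$\hat\psi_a=-\psi_{1/a}.\tag{4.6}$$
All four functions in (4.5) therefore satisfy (4.3), and $G_R$ is aligning. Three independent, mutually commuting invariants act on $\Lambda^2$. A generic invariant $K$ thus has three distinct eigenvalues, whereas (3.3) allows at most two.

In both constructions, the full symmetry group of $V_4$ in $\Gamma$ contains $G_R$ and is therefore aligning. By Section 3, it is finite modulo hypercharge for generic couplings.

We now show that nothing similar happens for $n\le8$.

**Three and four doublets.** If $K$ is invariant under an aligning group, then $|z|^2\,\mathrm{tr}K(z)$ and $\mathrm{tr}K(z)^2$ are invariant polynomials of the type (2.2). Hence
$$\mathrm{tr}\,K(z)\ \text{ and }\ \mathrm{tr}\,K(z)^2\ \text{ are constant on }|z|=1 .\tag{4.7}$$
These traces equal $\frac12\mathrm{tr}(KP_z)$ and $\frac14\mathrm{tr}(KP_zKP_z)$, where $P_z$ projects $\Lambda^2$ onto $z\wedge\mathbb C^n$.

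For $n=3$, $1-P_z$ runs over all rank-one projectors of $\Lambda^2$. The first condition then gives $K\propto\mathbb 1$.

For $n=4$, $\Lambda^2$ is the complexified vector representation of $SO(6)\simeq SU(4)/\mathbb Z_2$. We have $P_z=(1+iI)/2$, where $I$ runs over the orthogonal complex structures of $\mathbb R^6$ with a given orientation. Write $K=K_s+iK_a$, with $K_s$ real symmetric and $K_a$ real antisymmetric. The first condition says that $\mathrm{tr}(K_aI)$ is constant. The differences of the $I$'s span the irreducible representation $so(6)$, so $K_a=0$.

We can then rotate $K$ to $\mathrm{diag}(s_1,\dots,s_6)$, which gives
$$4\,\mathrm{tr}(KP_zKP_z)=\sum_is_i^2+\sum_{i,j}s_is_jI_{ij}^2 .\tag{4.8}$$
Choose $I$ to pair up the six axes, fixing the orientation by a sign. Comparing the pairings $(ij)(kl)$ and $(ik)(jl)$, with the third pair unchanged, gives $(s_i-s_l)(s_j-s_k)=0$ for all distinct indices. If $s_1\ne s_2$, it follows that $s_3=\dots=s_6$ and that one of $s_1,s_2$ equals this value. So five eigenvalues coincide, and $K$ is invariant under $SO(5)\simeq USp(4)/\mathbb Z_2$. For $n\leq4$, (4.7) therefore implies (3.3).

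**Five to eight doublets.** Let $G$ be aligning with $G/U(1)$ finite, and let $G_0$ be its unitary subgroup. If $G$ normalises a closed connected group $C\subset U(n)$ that does not consist only of phases, then $GC$ is aligning. By Section 3, $C$ is then irreducible, and simple modulo phases.

The group $G_0/U(1)$ is non-trivial, since otherwise $G$ would have invariant subspaces of dimension at most two. Choose inside it a minimal normal subgroup of $G/U(1)$, with preimage $N$. Taking for $C$ the unitary group of the matrix algebra spanned by $N$, we see that $N$ is irreducible on $\mathbb C^n$.

A minimal normal subgroup is either elementary abelian or a product of $t$ non-abelian simple groups. In the second case $\mathbb C^n$ is a tensor product of $t$ factors, and $G$ normalises the product of their unitary groups. This forces $t=1$. Two cases remain.

*(a) $N/U(1)$ is elementary abelian.* By Schur's lemma the commutator form is non-degenerate. So $N$ is a generalised Pauli group, and $n=5$, $7$ or $8$. Let $R$ be the linear group generated on $W$ by $G$ and $-1$. Antiunitary elements reverse the sign of $\langle x,y\rangle$, but the invariant couplings are still (4.1). By linearity, (4.3) holds for all complex $R$-invariant functions.

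Apply (4.3) to the indicator $f$ of an orbit $O\subset W\setminus\{0\}$. Its value at $0$ fixes the constant to be $|O|/(n^2+n)$. On a maximal isotropic subspace $L$, which has $n$ elements, $f$ and $\hat f$ have the same sum. Therefore
$$|O\cap L|=\frac{|O|}{n+1}\quad\text{for every }L.\tag{4.9}$$

For $n=p=5$ or $7$, this makes $R$ transitive on the lines of $W$. Suppose it is not transitive on $W\setminus\{0\}$. Diagonalising the action of $\mathbb F_p^*$ then gives an invariant $f\ne0$ with $f(tx)=\chi(t)f(x)$, for a non-trivial character $\chi$. As $f(0)=\hat f(0)=0$, (4.3) gives $\hat f=-f$. But $\hat f$ scales with $\chi^{-1}$, so $\chi$ is the quadratic character, and we can normalise $f=\pm1$ on $W\setminus\{0\}$.

Summing (4.2) line by line, $p\hat f(y)$ is an integer times a Gauss sum of modulus $\sqrt p$. This is incompatible with $|\hat f(y)|=1$. So $R$ is transitive, the only invariants are $1$ and $\Pi$, and the potential is $SU(n)$ invariant.

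For $n=8$, (4.9) says that $O$ is an $m$-ovoid with $|O|=9m$. We use the known result [19] that a non-empty proper subset of $\mathbb F_2^6\setminus\{0\}$ meeting every maximal isotropic subspace in $m$ points has $m=3$ or $4$. So either $R$ is transitive, and we conclude as before, or it has two orbits, of sizes 27 and 36.

In the latter case there are three commuting invariants, and $\Lambda^2$ splits into two invariant subspaces. Let $P$ project on one of them, of dimension $d$. The function $\gamma(x)=\mathrm{tr}(P\,D_x\otimes D_x^\dagger)$ is integer valued, because $D_x\otimes D_x^\dagger$ commutes with $P$ and squares to one. From $P=Z_{\gamma/64}$, $\mathrm{tr}(P\Pi)=-d$ and $\mathrm{tr}P^2=d$, its values $\gamma_1,\gamma_2$ on the two orbits obey
$$d+27\gamma_1+36\gamma_2=-8d,\qquad d^2+27\gamma_1^2+36\gamma_2^2=64d .$$
These combine into
$$4d(28-d)=27(\gamma_1-\gamma_2)^2 .\tag{4.10}$$
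Since $d$ and $28-d$ are not both multiples of 3, one of them is 27. The other subspace is spanned by a single antisymmetric matrix. By Schur's lemma this matrix is proportional to a unitary one, so a change of basis brings it to $\Omega$. The potential is (3.3).

*(b) $N/U(1)=S$ is non-abelian simple.* The derived group $\hat S$ of $N$ is then quasi-simple and irreducible on $\mathbb C^n$, and $G_0/N$ embeds in $\mathrm{Out}\,S$. Under $G_0$, $\mathrm{Sym}^2$ is irreducible or has two irreducible components exchanged by CP. By Clifford theory ([20], Theorem 6.2 and Corollary 11.29), all its components under $\hat S$ have the same dimension, and their number divides $2|\mathrm{Out}\,S|$.

This excludes real representations, for which $\mathrm{Sym}^2$ contains exactly one singlet. The non-real faithful irreducible representations of quasi-simple groups in dimensions 5 to 8 are listed in [21]. We reproduce them below, with the last column obtained from the character tables [22].

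| $n$ | $\hat S$ | Property used |
|---|---|---|
| 5 | $L_2(11)$ | no irreducible representation of dimension 15 |
| 6 | $2.A_5$, $3.A_6$, $6.A_6$, $2.L_2(7)$, $2.L_2(11)$, $2.L_2(13)$ | no irreducible representation of dimension 21 |
| 7 | $U_3(3)$ | $\mathrm{Sym}^2=7+21$ |
| 8 | $2.L_2(7)$ | $\mathrm{Sym}^2=3+\bar3+7+7+8+8$ |
| 8 | $2.A_6$ | $\mathrm{Sym}^2=8+8'+10+10$ |
| 8 | $2.L_2(17)$ | $\mathrm{Sym}^2=18+18'$ |
| 5 | $U_4(2)$ | $\Lambda^2$ irreducible |
| 6 | $3.A_7$, $6.A_7$, $6.L_3(4)$, $6_1.U_4(3)$ | $\Lambda^2$ irreducible |
| 8 | $4_1.L_3(4)$ | $\Lambda^2$ irreducible |
| 6 | $U_3(3)$, $2.J_2$ | $\Lambda^2=1+14$ |

In the first two rows, $\mathrm{Out}\,S$ is a 2-group and $\dim\mathrm{Sym}^2$ is odd. So $\mathrm{Sym}^2$ would have to be irreducible under $\hat S$, which is impossible. In the next three rows the dimensions are unequal. For $2.L_2(17)$, the two characters of degree 18 are distinct, real and fixed by every automorphism, so $G$ preserves each component. None of these groups is aligning. The last four rows allow only (3.3).

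Thus *for $n\le8$, every potential aligned by a family or generalised CP symmetry is of the form (3.3). The bound is sharp: for $n=9$, and for $n=4^k$ with $k\ge2$, a finite group enforces alignment in potentials that have no continuous family symmetry besides hypercharge.*

## 5 Symmetry Breaking and Misalignment

The mass terms break the aligning group, and most of the potentials (2.6) have no such group at all. We now examine what this implies for scalar and gauge loops.

In a mass-independent scheme, the beta function of $Z$ does not depend on $Y$ and is covariant under $\Gamma$. A $G$-invariant $Z$ therefore stays invariant. For the models of Sections 3 and 4, (2.5) holds at all scales and to all orders in the scalar and gauge couplings.

There is a converse. Consider the four-index tensors $\mathcal C$ obtained by contracting copies of $Z$ and Kronecker deltas. Suppose that every $\mathcal C+\mathcal C^\dagger$ is aligned, in the sense that its expectation value on $z\otimes z$ is constant on the sphere. Stability then needs no cancellation between different contractions. Let $G$ be the full symmetry group of $Z$ in $\Gamma$, and let $X$ be any $G$-invariant quartic coupling.

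The map $gZ\mapsto gX$ is well defined and continuous on the compact orbit $\Gamma Z$. Approximate it by polynomial maps, and average these over $\Gamma$. This shows that $X$ is a limit of values at $Z$ of covariant polynomials. Such values form a finite-dimensional vector space, so $X$ is one of them.

By Weyl's first fundamental theorem for $U(n)$, $X$ is a linear combination of contractions. CP covariance and hermiticity make it a real combination of the $\mathcal C+\mathcal C^\dagger$, so $X$ is aligned. Thus *alignment is stable contraction by contraction if and only if $V_4$ has an aligning symmetry.*

For few doublets, one loop is enough. The one-loop equation is $16\pi^2\,dV_4/d\log Q=\frac12\mathrm{tr}(V_4'')^2+\text{gauge terms}$, where $V_4''$ is the Hessian in real fields [23]. For (2.6) on a neutral background, the neutral scalars and the gauge terms contribute multiples of $|z|^4$. The charged scalars contribute through (2.7), and
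$$16\pi^2\frac{dF}{d\log Q}=4\lambda|z|^2\,\mathrm{tr}K(z)+2\,\mathrm{tr}K(z)^2+\text{const}\times|z|^4 .\tag{5.1}$$
This preserves alignment for every value of $\lambda$, that is, without tuning the Higgs mass, exactly when (4.7) holds. *For $n\le4$, one-loop stability in this sense already forces the form (3.3).*

Without an inert parity, the soft breaking can still leave a finite mixing. We compute it at zero momentum from the one-loop effective potential. Set $z=re_1+\epsilon e_j$, and write the term linear in $\epsilon$ as $\epsilon\,r\,t_j(r^2)+\text{c.c.}$ At tree level $t_j=Y_{1j}+Z_{6,j}r^2$. In general, stationarity sets $t_j=0$, and the mixing is given by $Z_{6,j}^{\rm eff}=t_j'(v^2/2)$.

The tree-level part vanishes in every direction, so the one-loop shift of the vacuum matters only at higher order. Neutral scalar and gauge loops are even in $\epsilon$. There remains the charged contribution $\frac1{32\pi^2}\mathrm{tr}\,M_\pm^4\big(\log(M_\pm^2/Q^2)-\frac32\big)$.

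Define $B=\lambda+K(e_1)$ and $(K_j)_{bd}=K_{1b,jd}$. The part of $M_\pm^2$ linear in $\epsilon$ is $r\epsilon K_j$, so
$$t_j=\frac1{16\pi^2}\mathrm{tr}\Big[K_j\,M^2\Big(\log\frac{M^2}{Q^2}-1\Big)\Big],\qquad M^2=Y+r^2B .\tag{5.2}$$
The Goldstone direction drops out, because $M^2$ is block diagonal and $(K_j)_{11}=0$. Differentiating in the basis of the physical charged states, of masses $m_a$, gives
$$Z_{6,j}^{\rm eff}=\frac1{16\pi^2}\sum_{a,b}(K_j)_{ab}B_{ba}\int_0^1ds\,\log\frac{sm_a^2+(1-s)m_b^2}{Q^2}.\tag{5.3}$$

Differentiating (4.7) along the sphere gives $\mathrm{tr}(K_jB)=0$, so (5.3) does not depend on $Q$ in the symmetric models. We may choose $Q^2=m_{\min}m_{\max}$, and the Cauchy–Schwarz inequality yields
$$|Z_{6,j}^{\rm eff}|\le\frac{\|K_j\|\,\|B\|}{16\pi^2}\,\log\frac{m_{\max}}{m_{\min}} .\tag{5.4}$$
Here $\|X\|^2=\mathrm{tr}X^\dagger X$ on the physical charged states. For the $USp(n)$ model, (3.4) gives
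$$\|K_j\|\le|\kappa|,\qquad\|B\|^2=(n-2)(\lambda+\lambda')^2+(\lambda+\lambda'+\kappa)^2 .$$
As an example, take $n=4$, $\lambda=0.26$, $\lambda'=0$ and $\kappa=0.5$, with charged masses within a factor of two of each other. Then $|Z_{6,j}^{\rm eff}|<2\times10^{-3}$, whatever the scale at which the symmetry is imposed.

Finally, the Standard Model Yukawa couplings break these symmetries, as they break $SU(2)_R$ in [5,6]. Their contribution is not included in (5.4), and follows from inserting the corresponding correction to $F$ in (2.3). This breaking can be made soft with vector-like partners, as done for two doublets in [24]. One promotes each right-handed fermion to an $n$-plet and gives Dirac masses to $n-1$ of its components. The Yukawa couplings are then $U(n)$ invariant, and (2.5) is preserved by the running above the partner masses.
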